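\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ttl}[1]{\mbox{}{\bf\textit{(#1).}}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} {\bf\textit{(#2)}}}

\title{Linear convergence of the gradient sampling algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The gradient sampling algorithm of Burke, Lewis, and Overton minimizes a
non-smooth, non-convex function using gradients at random points near
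the current iterate. Its cluster points are known to be stationary, but
its rate of convergence has remained open. We prove that the unmodified
algorithm converges linearly, with probability one, for almost every
linear perturbation of a coercive semialgebraic, or more generally
definable, subsmooth function. This holds from any starting point and
with the minimal sample size $n+1$, provided the sampling radius shrinks
no faster than the square of the stationarity tolerance. For definable
functions that are only locally Lipschitz, the same rate holds whenever
the limit is a local minimizer. The underlying local theorem also covers
nondegenerate finite maxima and eigenvalue problems. Finally, we show
that with a fixed sampling radius the algorithm terminates finitely for
almost every linear perturbation of a locally Lipschitz function with
compact sublevel sets.
\end{abstract}

\maketitle

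\section{Introduction}

Steepest descent can stall at the kinks of a non-smooth function. The
gradient sampling (GS) algorithm of Burke, Lewis, and Overton~\cite{BLO}
avoids this by collecting gradients at random points near the iterate
and searching along the negative of the least-norm element of their
convex hull. It needs no description of the kinks, and it has long been
a standard tool in eigenvalue optimization and controller
design~\cite{BCLOS}.

The theory of the algorithm is almost entirely qualitative. With
probability one, its cluster points are Clarke
stationary~\cite{BLO,Kiwiel,BCLOS}. Boskos, Cort\'es, and
Mart\'inez~\cite{BCM} recently extended this conclusion to a variant for
subsmooth objectives, given as maxima of smooth functions and evaluated
only approximately. These results do not say how fast the iterates
converge. Our goal is to show that, on typical problems, GS converges
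linearly, as steepest descent does in the smooth case.

\textit{Literature review:} The closest work is that of Helou, Santos,
and Sim\~oes~\cite{HSS}. For maxima of finitely many smooth functions,
they obtain a linear decrease along a subsequence of iterations at which
the sample is favorable; see also~\cite[Section~3.2]{BCLOS}. To our
knowledge, no rate in terms of the total number of GS iterations has
been established for generic semialgebraic objectives.

Rates are known for other methods. Variants of Goldstein's method have
dimension-free sublinear guarantees on Lipschitz
functions~\cite{ZLJSJ,DDLPY}. Davis and Jiang~\cite{DJ} designed a method
that locally reaches accuracy $\eta$ in $O(\log^3(1/\eta))$ oracle calls
on generic semialgebraic functions, with dimension-free constants. We
borrow their division of a neighborhood of the solution into a normal
and a tangent region. Survey descent~\cite{HL} converges linearly on
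certain strongly convex finite maxima, and superlinear rates are
available with second- or higher-order oracles~\cite{LW,GU}. Lewis and
Pirani~\cite{LP} observe approximately linear convergence of a related
sampling method and describe a general rigorous analysis as a challenge.
The geometry we use comes from the theory of active
manifolds~\cite{Lewis,DIL} and from the regularity conditions
in~\cite{DDJ,BHS}.

\textit{Statement of contributions:} Our main contribution,
Theorem~\ref{thm:generic}, concerns a subsmooth function $f$ that is
semialgebraic, or definable in any o-minimal structure. For almost every
$w$, GS applied to $f-\ip w\cdot$ converges linearly with probability
one, from any starting point with a bounded sublevel set. If $f$ is only
locally Lipschitz, the rate holds whenever the limit is a local
minimizer. Thus $O(\log(1/\eta))$ gradient evaluations suffice for
accuracy $\eta$. This improves the dependence on $\eta$ in~\cite{DJ},
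although our constants depend on the dimension. The algorithm is the
original one, with any sample size $m\ge n+1$ and any line search
parameters.

Our second contribution is the local result behind this,
Theorem~\ref{thm:local}. It requires neither definability nor finitely
many smooth pieces, and the stationary point need not be a minimizer.
The difficulty is that favorable samples must keep a fixed probability
as the sampling radius vanishes, while the hull of the gradients becomes
arbitrarily thin along the active manifold. We resolve it with a
comparison principle: up to a constant factor in probability, $n+1$
uniform samples reproduce the direction given by any fixed number of
samples placed in regions of our choice.

Our third contribution concerns the question, posed in~\cite{BLO} and
recorded as open in~\cite[Section~3.1]{BCLOS}, of when GS with a fixed
sampling radius terminates finitely. Theorem~\ref{thm:finite} gives a
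sufficient condition and shows that it holds for almost every linear
perturbation of any locally Lipschitz function.

Section~\ref{sec:prelims} collects preliminaries.
Section~\ref{sec:local} states the algorithm and proves the local
theorem. Section~\ref{sec:generic} treats definable functions,
Section~\ref{sec:finite} finite termination, and
Section~\ref{sec:examples} examples. The longer technical proofs are in
the Appendix.

\section{Preliminaries and tools from non-smooth analysis}\label{sec:prelims}

We write $B(x,\eps)$ for the closed Euclidean ball, $P_V$ for the
orthogonal projection onto a subspace $V$, and $\hat g:=g/\|g\|$. The
least-norm element $g$ of a compact convex set $G$ satisfies
$\ip{v-g}{g}\ge0$ for all $v\in G$.

\textit{Non-smooth analysis:} Throughout, $f:\R^n\to\R$ is locally
Lipschitz and $\D$ is its set of differentiability points. The Clarke
generalized gradient $\bar\partial f(x)$ is the convex hull of the limits
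of $\nabla f(x_j)$ as $x_j\to x$ within any fixed full-measure subset of
$\D$~\cite{Clarke}. A point $x$ is \emph{stationary} if
$0\in\bar\partial f(x)$. It is \emph{directionally stationary} if the
directional derivatives $f'(x;z)$ exist and are nonnegative for all $z$.

The function is \emph{subsmooth} (lower-$\mathcal C^2$) if it is locally
of the form $\max_{\theta\in\Theta}F(\cdot,\theta)$, with $\Theta$
compact and $F$, $\nabla_xF$, $\nabla_x^2F$ jointly continuous. In that
case $f'(x;\cdot)$ is the support function of
$\bar\partial f(x)$~\cite[Theorem~10.31]{RW}, so every stationary point
is directionally stationary.

\textit{Manifolds:} For a $\mathcal C^2$ submanifold $\M$, we denote by
$T_y$ and $N_y$ the tangent and normal spaces at $y\in\M$, and by
$\nabla_\M f(y)\in T_y$ the gradient of $f|_\M$. Near a point
$\bar x\in\M$, the nearest-point projection $\pi$ onto $\M$ is
$\mathcal C^1$, with $D\pi(\bar x)=P_{T_{\bar x}}$. Also $\pi(y+v)=y$ for
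$y\in\M$ near $\bar x$ and small $v\in N_y$.

\textit{Definable functions:} ``Definable'' refers to a fixed o-minimal
expansion of the real field, for instance the semialgebraic sets. We use
the following standard facts~\cite{vdD}. Definable functions of one
variable have one-sided limits. Definable families of nonempty sets have
definable selections, and definable maps are piecewise $\mathcal C^1$.
The frontier $\operatorname{cl}(A)\setminus A$ of a nonempty definable
set has smaller dimension than $A$. Dimension is additive over fibers of
constant dimension and does not increase under projection. Definable
subsets of $\R^n$ with empty interior are null, and discrete ones are
finite.

\begin{thm}\ttl{Verdier stratifications \cite{Loi}}\label{thm:Loi}
Every definable set is a finite disjoint union of definable
$\mathcal C^2$ manifolds, called strata, with the following properties.
If a point $\bar a$ of a stratum $S$ lies in the closure of another
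stratum $S'$, then, for $a\in S$ and $a'\in S'$ near $\bar a$,
\begin{align*}
&\dist(\zeta,T_{a'}S')\le C\|a'-a\|\,\|\zeta\|\quad\text{for all }\zeta\in T_aS,\\
&\dist(a'-a,T_{a'}S')=o(\|a'-a\|)\quad\text{as }a,a'\to\bar a,
\end{align*}
where $C$ depends on $\bar a$.
\end{thm}

\section{Linear convergence near an active manifold}\label{sec:local}

\subsection{Objective function class}

We consider stationary points that lie on a manifold along which $f$ is
smooth and away from which it grows sharply.

\begin{assumption}\ttl{Nondegenerate active manifold}\label{ass}
The point $\bar x$ lies on a $\mathcal C^2$ manifold $\M$, and there are
$c,L>0$ such that the following hold for all $x\in\R^n$ and $y\in\M$ near
$\bar x$ and all $v\in\bar\partial f(x)$.

\noindent(i) $f|_\M$ is $\mathcal C^2$, $\nabla_\M f(\bar x)=0$, and the
Hessian $H:T_{\bar x}\to T_{\bar x}$ of $f|_\M$ at $\bar x$ is
invertible;

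\noindent(ii) $\|P_{T_y}v-\nabla_\M f(y)\|\le L\|x-y\|$;

\noindent(iii) $\ip v{x-\pi(x)}\ge c\|x-\pi(x)\|$;

\noindent(iv) for each $z\in\R^n$, the quotient $(f(y+sz)-f(y))/s$ has a
limit $h(z)$ as $y\to\bar x$ in $\M$ and $s\searrow0$.
\end{assumption}

Conditions (ii) and (iii) are the strong $(a)$-regularity and aiming
conditions of~\cite{DDJ}; see also~\cite{BHS}. The convergence in (iv) is
uniform for bounded $z$, because the quotients share a Lipschitz
constant. The cases $\M=\R^n$ and $\M=\{\bar x\}$ are allowed. We show in
Section~\ref{sec:generic} that the assumption holds generically.

We measure the normal and tangential errors by
\begin{align*}
r(x):=\|x-\pi(x)\|,\qquad \sigma(x):=\|\pi(x)-\bar x\|,
\end{align*}
and set $e(x):=(x-\pi(x))/r(x)$ for $x\notin\M$. By (i), we may adjust
the constants so that $c\le1\le L$, $f$ is $L$-Lipschitz near $\bar x$,
and
\begin{align}\label{eq:basic}
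\|\nabla_\M f(\pi(x))\|\ge c\,\sigma(x),\qquad
f(x)-f(\bar x)\le L\big(r(x)+\sigma(x)^2\big).
\end{align}

\subsection{Gradient sampling algorithm}

The algorithm below is that of~\cite{BLO}, in the form given
in~\cite{Kiwiel,BCLOS}.

\medskip
\noindent\textbf{Gradient Sampling Algorithm}
\smallskip\hrule

\step{0}{Initialization} Choose $x^1\in\D$,
$\beta,\gamma,\mu,\vartheta\in(0,1)$, $\eps_1,\nu_1>0$, and $m\ge n+1$.
Set $k:=1$.

\step{1}{Sampling} Draw $x^{k1},\dots,x^{km}$ independently and uniformly
from $B(x^k,\eps_k)$. Almost surely they lie in $\D$.

\step{2}{Search direction} Let $g^k$ be the least-norm element of
\[
\conv\{\nabla f(x^k),\nabla f(x^{k1}),\dots,\nabla f(x^{km})\}.
\]

\step{3}{Radius update} \textbf{If} $\|g^k\|\le\nu_k$, set
$(x^{k+1},\eps_{k+1},\nu_{k+1}):=(x^k,\mu\eps_k,\vartheta\nu_k)$,
increase $k$, and \textbf{go to} Step~1. \textbf{Else}, set
$(\eps_{k+1},\nu_{k+1}):=(\eps_k,\nu_k)$ and take $d^k:=-\hat g^k$, as
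in~\cite{BLO}, or $d^k:=-g^k$, as in~\cite{BCLOS}. The same convention is
used at all iterations.

\step{4}{Line search} Let $t_k$ be the largest
$t\in\{1,\gamma,\gamma^2,\dots\}$ with
\[
f(x^k+td^k)<f(x^k)-\beta t\|d^k\|\|g^k\|.
\]

\step{5}{Update} Set $x^{k+1}:=x^k+t_kd^k$ if this point lies in $\D$.
Otherwise, pick $x^{k+1}\in\D$ within distance
$\min\{t_k,\eps_k\}\|d^k\|$ of it such that
$f(x^{k+1})<f(x^k)-\beta t_k\|d^k\|\|g^k\|$. Increase $k$ and
\textbf{go to} Step~1.

\smallskip\hrule\medskip

All choices are assumed measurable, and $\F_k$ denotes the history before
the sample of iteration $k$ is drawn. We call iteration $k$ a
\emph{reduction} if $\|g^k\|\le\nu_k$.

We use only two properties of Steps 4 and 5. First, every iteration
satisfies
\begin{align}\label{eq:decrease}
f(x^k)-f(x^{k+1})\ge\tfrac\beta2\|x^{k+1}-x^k\|\,\|g^k\|.
\end{align}
Second, suppose that $0<s\le\min\{1,\|g^k\|\}$ and
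\begin{align}\label{eq:window}
f(x^k-t\hat g^k)<f(x^k)-\beta t\|g^k\|\quad\text{for all }t\in[\gamma s,s].
\end{align}
One of the lengths $\gamma^j\|d^k\|$ lies in $[\gamma s,s]$. Hence either
iteration $k$ is a reduction, or
\begin{align}\label{eq:gain}
f(x^k)-f(x^{k+1})\ge\beta\gamma s\|g^k\|.
\end{align}

The classical convergence result is as follows.

\begin{thm}\ttl{Stationarity of cluster points
\cite[Theorem 3.3 and Section 4.1]{Kiwiel}, \cite[Section 3.1]{BCLOS}}\label{thm:classical}
Let $f$ be continuously differentiable on an open set of full measure.
With probability one, either $f(x^k)\to-\infty$, or $\eps_k\to0$ and
every cluster point of $\{x^k\}$ is stationary.
\end{thm}

\subsection{Rate of convergence}

We can now state the local result.

\begin{thm}\ttl{Linear convergence of the GS algorithm}\label{thm:local}
Let Assumption~\ref{ass} hold at $\bar x$, and let $\vartheta^2\le\mu$.
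There are deterministic constants $q\in(0,1)$ and $C$ such that, almost
surely on the event $\mathcal E:=\{x^k\to\bar x,\ \eps_k\to0\}$,
\begin{align*}
\limsup_k\eps_k^{1/k}\le q
\end{align*}
and, for all large $k$,
\begin{align*}
0\le f(x^k)-f(\bar x)\le C\eps_k,\qquad\|x^k-\bar x\|\le C\sqrt{\eps_k}.
\end{align*}
\end{thm}

The condition $\vartheta^2\le\mu$ includes the choice $\vartheta=\mu$.
The proof starts with the comparison principle.

\begin{lemma}\ttl{Small samples reproduce large ones}\label{lem:compare}
Condition on $\F_k$. Let $J\ge m$, and let $A_1,\dots,A_J$ be measurable
subsets of $B(x^k,\eps_k)$, each occupying at least a fraction $a>0$ of
its volume. Draw $z_i$ uniformly from $A_i$, independently, and let
$\tilde g$ be the least-norm element of
$\conv\{\nabla f(x^k),\nabla f(z_1),\dots,\nabla f(z_J)\}$. Then, for
every Borel set $S\subset\R^n$,
\begin{align*}
\Prob(g^k\in S)\ge(a/J)^m\,\Prob(\tilde g\in S).
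\end{align*}
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,J\}$ with $|I|=m$, let $g_I$ be the least-norm
element of the convex hull of $\nabla f(x^k)$ and $\nabla f(z_i)$,
$i\in I$. By Carath\'eodory's theorem and $m\ge n+1$, the vector
$\tilde g$ belongs to one of these smaller hulls, and then
$\tilde g=g_I$. Hence $\Prob(\tilde g\in S)\le\sum_I\Prob(g_I\in S)$.
The law of $(z_i)_{i\in I}$ has density at most $a^{-m}$ with respect to
that of $(x^{k1},\dots,x^{km})$. So each of the at most $J^m$ terms is at
most $a^{-m}\Prob(g^k\in S)$.
\end{proof}

The next lemma gives descent from the center of any ball whose gradients
stay away from zero. That center need not be the current iterate.

\begin{lemma}\ttl{Descent from a sampled ball}\label{lem:descent}
Given $0<c'\le L$, there is $p_0>0$, depending only on
$n,m,c',L,\beta,\gamma$, with the following property. Condition on
$\F_k$, and let $B(x',s)\subset B(x^k,\eps_k)$. Suppose that, for some
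unit vector $e$, the gradient at $x^k$ and all gradients on $B(x',s)$
satisfy $\|v\|\le L$ and $\ip ve\ge c'$. Then, with probability at least
$p_0(s/\eps_k)^{nm}$, we have $\|g^k\|\ge c'$ and
\begin{align}\label{eq:ballarmijo}
f(x'-t\hat g^k)\le f(x')-\tfrac{1+\beta}2\,t\|g^k\|
\quad\text{for all }t\in[\gamma s/2,s/2].
\end{align}
\end{lemma}

We also need three consequences of Assumption~\ref{ass}.

\begin{lemma}\ttl{Generalized gradients near the manifold}\label{lem:geometry}
Let Assumption~\ref{ass} hold and set $\delta_0:=c/(16L)$. There are
constants $C_0$ and $J_0\ge m$ such that, for all $x\in\R^n$ and
$y\in\M$ near $\bar x$ and all small $\eps,s>0$:

\noindent(i) If $x\notin\M$, then $\ip v{e(x)}\ge3c/4$ for all
$v\in\bar\partial f(B(x,\delta_0r(x)))$;

\noindent(ii) If $g\in\conv\bar\partial f(B(x,\eps))$ and $\|g\|<3c/4$,
then $r(x)\le C_0\eps$ and $\sigma(x)\le C_0(\eps+\|g\|)$;

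\noindent(iii) There are $J_0$ balls of radius $\delta_0s/2$ inside
$B(y,s)$, not necessarily distinct, such that any gradients
$v_1,\dots,v_{J_0}$, one taken in each ball, satisfy
\begin{align*}
P_{N_y}\conv\{v_1,\dots,v_{J_0}\}\supset N_y\cap B(0,c/2).
\end{align*}
\end{lemma}

We call the balls in (iii) a \emph{cluster of size $s$ at $y$}. Together,
the three lemmas show that each iteration makes definite progress with a
probability that does not depend on the scale. From now on,
$\Phi_k:=f(x^k)-f(\bar x)$.

\begin{prop}\ttl{Uniform probability of progress}\label{prop:progress}
Let Assumption~\ref{ass} hold and let $\Lambda>0$. There are
$\bar\eps,p,\kappa\in(0,1)$ such that, whenever
\begin{align}\label{eq:regime}
\|x^k-\bar x\|\le\bar\eps,\qquad\eps_k\le\bar\eps,\qquad\Phi_k\le\Lambda\eps_k,
\end{align}
the following has probability at least $p$ given $\F_k$: either iteration
$k$ is a reduction, or
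\begin{align}\label{eq:contraction}
\Phi_{k+1}\le\Phi_k-\kappa\max\{\Phi_k,\eps_k^2\}.
\end{align}
\end{prop}

Lemmas~\ref{lem:descent} and~\ref{lem:geometry} and
Proposition~\ref{prop:progress} are proved in the Appendix. The
proposition distinguishes three cases. If $\bar x$ is well inside the
sampling ball, the sampled hull can contain zero. If $x^k$ is very close
to $\M$, the normal components of the sampled gradients can cancel, which
gives a long step along $\M$. Otherwise, the sample can produce a step
whose length is comparable to $\min\{r(x^k),\eps_k\}$, even when $r(x^k)$
is far below the sampling radius.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
On $\mathcal E$ the values $f(x^k)$ decrease to $f(\bar x)$, so
$\Phi_k\ge0$, and there are infinitely many reductions.

\noindent\textit{Step 1: The radius controls the value.} Let
$K:=\nu_1/\sqrt{\eps_1}$. Since $\vartheta^2\le\mu$, we have
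$\nu_k\le K\sqrt{\eps_k}$ for all $k$. By Lemma~\ref{lem:geometry}(ii)
and~\eqref{eq:basic}, there is a deterministic $C_1$ such that, on
$\mathcal E$ and for large $k$,
\begin{align}\label{eq:smallg}
\|g^k\|\le K\sqrt{\eps_k}\ \Longrightarrow\
\|x^k-\bar x\|\le C_1\sqrt{\eps_k}\ \text{ and }\ \Phi_k\le C_1\eps_k.
\end{align}
This applies at each reduction. Until the next reduction the radius is
constant and $\Phi_k$ does not increase. Therefore
$\Phi_k\le\Lambda\eps_k$ for all large $k$, where $\Lambda:=C_1/\mu$.

\noindent\textit{Step 2: The radius controls the iterate.} For large $k$,
let $j\ge k$ be the first index with $\|g^j\|\le K\sqrt{\eps_j}$. It
occurs no later than the next reduction, so
$\eps_k=\dots=\eps_j$. Summing~\eqref{eq:decrease} over the iterations
$k,\dots,j-1$ gives
\begin{align*}
\|x^k-x^j\|\le\frac{2\Phi_k}{\beta K\sqrt{\eps_k}}
\le\frac{2\Lambda}{\beta K}\sqrt{\eps_k}.
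\end{align*}
With~\eqref{eq:smallg} at index $j$, this proves
$\|x^k-\bar x\|\le C\sqrt{\eps_k}$.

\noindent\textit{Step 3: The radius decreases linearly.} Apply
Proposition~\ref{prop:progress} with this $\Lambda$. Let $\chi_k=1$ if
\eqref{eq:regime} fails, or iteration $k$ is a reduction, or
\eqref{eq:contraction} holds. Let $\chi_k=0$ otherwise. Then
$\mathbb E[\chi_k\,|\,\F_k]\ge p$ on the whole probability space. The
strong law for bounded martingale differences gives
\begin{align}\label{eq:slln}
\liminf_k\frac1k\sum_{j<k}\chi_j\ge p\quad\text{almost surely}.
\end{align}

Fix a run in $\mathcal E$ satisfying~\eqref{eq:slln}, and an index $k_0$
from which~\eqref{eq:regime} always holds. Among the iterations
$k_0,\dots,k-1$, let $a_k$ count the reductions and $b_k$ those
satisfying~\eqref{eq:contraction}. Then $\liminf_k(a_k+b_k)/k\ge p$.

If $b_k\ge1$, let $j$ be the last iteration counted by $b_k$. Since
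$\Phi_{j+1}\ge0$, inequality~\eqref{eq:contraction} yields
\begin{align*}
\kappa\mu^{2a_k}\eps_{k_0}^2\le\kappa\eps_j^2\le\Phi_j
\le(1-\kappa)^{b_k-1}\Phi_{k_0}.
\end{align*}
Thus $b_k\le Ra_k+O(1)$, where $R:=2\log\mu/\log(1-\kappa)>0$. It follows
that $\liminf_ka_k/k\ge p/(1+R)$. Since $\eps_k=\mu^{a_k}\eps_{k_0}$, the
theorem holds with $q:=\mu^{p/(1+R)}$.
\end{proof}

\begin{rem}\ttl{Oracle calls}\label{rem:calls}
{\rm Each iteration uses $m+1$ gradients, so accuracy $\eta$ costs
$O(\log(1/\eta))$ gradient evaluations. Function values can be bounded as
well. Suppose Step~4 is abandoned, with $x^{k+1}=x^k$, once the trial
length falls below $\eps_k^3$. The proof of
Proposition~\ref{prop:progress} only uses lengths above a constant
multiple of $\eps_k^2$, so Theorem~\ref{thm:local} is unaffected.
Iteration $k$ then uses $O(k)$ function values, for a total of
$O(\log^2(1/\eta))$.}
\end{rem}

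\section{Global guarantees for definable functions}\label{sec:generic}

We now remove Assumption~\ref{ass} from the hypotheses. For $w\in\R^n$,
let $f_w:=f-\ip w\cdot$.

\begin{thm}\ttl{Linear convergence for almost every perturbation}\label{thm:generic}
Let $f$ be locally Lipschitz and definable. For Lebesgue almost every
$w\in\R^n$ the following holds. Apply the GS algorithm to $f_w$, with
$\vartheta^2\le\mu$, from any $x^1\in\D$ such that
$\{f_w\le f_w(x^1)\}$ is bounded. Then there is a deterministic
$q\in(0,1)$ such that, with probability one:

\noindent(i) The sequence $\{x^k\}$ converges to a stationary point
$\bar x$ of $f_w$;

\noindent(ii) If $f$ is subsmooth, or $\bar x$ is a local minimizer of
$f_w$, then
\begin{align*}
\limsup_k\Big(\|x^k-\bar x\|+|f_w(x^k)-f_w(\bar x)|+\eps_k\Big)^{1/k}\le q.
\end{align*}
\end{thm}

The proof rests on the next result, proved in the Appendix. It is close
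to the genericity theorems of~\cite{DIL,DDJ,DJ}. We give a full argument
because we need Assumption~\ref{ass}(iv), as well as stationary points
that are not minimizers.

\begin{prop}\ttl{Generic stationary points}\label{prop:generic}
Let $f$ be locally Lipschitz and definable. Then $f$ is $\mathcal C^2$ on
an open set of full measure. For almost every $w$, the function $f_w$ has
finitely many stationary points, their values are distinct, and
Assumption~\ref{ass} holds for $f_w$ at each directionally stationary
point.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Take $w$ as in Proposition~\ref{prop:generic}. The iterates stay in a
compact sublevel set. By Theorem~\ref{thm:classical}, almost surely
$\eps_k\to0$ and all cluster points are stationary. They share the value
$\lim_kf_w(x^k)$, so there is only one of them. This proves (i).

Definable locally Lipschitz functions have directional derivatives. In
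both cases of (ii), $\bar x$ is therefore directionally stationary. We
conclude by applying Theorem~\ref{thm:local} to each of the finitely many
directionally stationary points.
\end{proof}

\begin{rem}\ttl{Exceptional perturbations}
{\rm Some $w$ must be excluded. Take $f(x)=x^4$, $w=0$, $d^k=-g^k$, and
$x^1\in(0,1/4)$. Then $0\le g^k\le4(x^k)^3$, so
$x^{k+1}\ge x^k-4(x^k)^3$. Hence $x^k$ is bounded below by a positive
multiple of $k^{-1/2}$.}
\end{rem}

\section{Finite termination with a fixed sampling radius}\label{sec:finite}

Here we run the algorithm with $\eps_k\equiv\eps$ and $\nu_k\equiv0$, and
stop when $g^k=0$. The last iterate then comes with an exact certificate
that $0\in\conv\bar\partial f(B(x^k,\eps))$. We say that $f$ is
\emph{monotone} on a ball if, for some unit vector $u$, we have
$\ip{\nabla f}u\ge0$ almost everywhere on that ball.

\begin{thm}\ttl{Finite termination}\label{thm:finite}
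Let $f$ be locally Lipschitz.

\noindent(i) Suppose that $\mathcal K:=\{f\le f(x^1)\}$ is compact and
that, for each stationary point $\bar x\in\mathcal K$, $f$ is not
monotone on $B(\bar x,\eps/2)$. Then the algorithm stops almost surely,
and the number of iterations has an exponentially decaying tail;

\noindent(ii) For almost every $w$, the function $f_w$ is not monotone on
any ball centered at one of its stationary points.
\end{thm}

\begin{proof}
(i) Let $\bar x\in\mathcal K$ be stationary, and let $Z$ be the essential
range of $\nabla f$ on $B(\bar x,\eps/2)$. By hypothesis, zero is
interior to $\conv Z$. So there are $v_1,\dots,v_J\in Z$, with $J\ge m$,
and $\eta>0$, such that zero stays in their convex hull when each is
moved by less than $\eta$. The sets
\begin{align*}
A_i:=\{z\in B(\bar x,\eps/2)\cap\D\,|\,\|\nabla f(z)-v_i\|<\eta\}
\end{align*}
have positive measure. By Lemma~\ref{lem:compare}, the probability of
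stopping has a positive lower bound over all $x^k\in B(\bar x,\eps/2)$.

Now let $\bar x\in\mathcal K$ be nonstationary. By separation and upper
semicontinuity of $\bar\partial f$, there are a unit vector $e$, a
constant $c'>0$, and $0<s\le\min\{1,c',\eps\}$ such that $\ip ve\ge c'$
for all $v\in\bar\partial f(B(\bar x,2s))$. For $x^k\in B(\bar x,s)$,
apply Lemma~\ref{lem:descent} with $x'=x^k$. By~\eqref{eq:gain}, $f$
decreases by at least $\beta\gamma sc'/2$ with probability bounded away
from zero.

Finitely many of these neighborhoods cover $\mathcal K$. Hence there are
$p,\kappa>0$ such that each iteration, with conditional probability at
least $p$, either stops or decreases $f$ by at least $\kappa$. Since $f$
is bounded on $\mathcal K$, the number of such decreases is bounded. This
proves (i).

(ii) For each open ball $U$ with rational center and radius, let $G_U$ be
the closed convex hull of the essential range of $\nabla f$ on $U$. The
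boundary of a convex set is null, so almost every $w$ avoids the
boundaries of all the sets $G_U$. Given such a $w$ and a ball centered at
a stationary point $\bar x$ of $f_w$, choose $U$ inside that ball with
$\bar x\in U$. Then $w\in\bar\partial f(\bar x)\subset G_U$, so $w$ is
interior to $G_U$. This rules out monotonicity of $f_w$ on $U$.
\end{proof}

The hypothesis of (i) holds at every strict local minimizer, and it
cannot simply be dropped. Let $f$ be coercive with $f(x)=x^3$ on
$[-1,1]$, and take $\eps\le1/2$, $d^k=-g^k$, and $x^1\in(0,1/3)$. Almost
surely $0<g^k\le3(x^k)^2$ and $x^k>0$ for all $k$, so the algorithm never
stops.

\section{Examples}\label{sec:examples}

\subsection{Robust objectives}

If $\Theta$ is compact and semialgebraic and $F$ is continuous and
semialgebraic, then $f=\max_{\theta\in\Theta}F(\cdot,\theta)$ is
semialgebraic. Theorem~\ref{thm:generic} applies when $f$ is locally
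Lipschitz, and it gives a linear rate from every admissible starting
point when $F$ has jointly continuous second derivatives in $x$. Neither
concavity in $\theta$ nor finiteness of the set of maximizers is needed.
These are the objectives that motivate~\cite{BCM}, here with exact
evaluations.

\subsection{Finite maxima and eigenvalues}

For Shapiro's decomposable functions~\cite{Shapiro},
Assumption~\ref{ass} follows from the usual optimality conditions, with
no perturbation and no definability. This class includes finite maxima of
smooth functions and the largest eigenvalue of a smooth symmetric matrix
function.

\begin{prop}\ttl{Decomposable functions}
Let $f=f(\bar x)+\varphi\circ F$ near $\bar x$, where
$\varphi:\R^l\to\R$ is sublinear and $F$ is $\mathcal C^2$ with
$F(\bar x)=0$. Set $W:=\{\zeta\,|\,\varphi(-\zeta)=-\varphi(\zeta)\}$ and
$\M:=F^{-1}(W)$. Suppose that $W+\operatorname{range}DF(\bar x)=\R^l$,
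that zero lies in the relative interior of $\bar\partial f(\bar x)$, and
that the Hessian of $f|_\M$ at $\bar x$ is invertible. Then
Assumption~\ref{ass} holds.
\end{prop}

\begin{proof}
By transversality, $\M$ is a $\mathcal C^2$ manifold near $\bar x$ with
$T_y=DF(y)^{-1}W$. The function $\varphi$ is linear on the subspace $W$,
so $f|_\M$ is $\mathcal C^2$. Each $v\in\bar\partial f(x)$ equals
$DF(x)^\top\lambda$ for some $\lambda$ in the compact set
$\partial\varphi(0)$ with $\ip\lambda{F(x)}=\varphi(F(x))$. Moreover,
$\ip\lambda\cdot=\varphi$ on $W$. Hence
$P_{T_y}DF(y)^\top\lambda=\nabla_\M f(y)$, which gives (ii). Since
$0\in\bar\partial f(\bar x)$, we also get (i).

For $y\in\M$ we have $f(x)-f(y)=\varphi(F(x)-F(y))$. So (iv) holds with
$h(z)=\varphi(DF(\bar x)z)$, the support function of
$\bar\partial f(\bar x)$. By the relative interior condition, $h\ge0$,
and $h(z)=0$ forces $h(-z)=0$ and thus $z\in T_{\bar x}$. So $h$ is
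positive on $N_{\bar x}\setminus\{0\}$. Finally, with $y=\pi(x)$,
\begin{align*}
\ip v{x-y}=f(x)-f(y)+O(r(x)^2)=r(x)\big(h(e(x))+o(1)\big).
\end{align*}
Since $\dist(e(x),N_{\bar x})\to0$ as $x\to\bar x$, this gives (iii).
\end{proof}

\section{Conclusions}

We have shown that the gradient sampling algorithm converges linearly on
almost every definable subsmooth problem, and that with a fixed radius it
terminates finitely on almost every Lipschitz problem with compact
sublevel sets. Several questions remain. The rate $q$ given by our proof
is very close to one in high dimension, and realistic estimates would be
valuable. We have not shown that the limit is a local minimizer, and we
have not treated the range $\vartheta^2>\mu$. Our argument also uses
steps much shorter than the sampling radius. It therefore does not cover
the line search of~\cite{BCM}, which stops at a fixed fraction of that
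radius.

\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{subsection}{0}

\subsection{Proofs from Section~\ref{sec:local}}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
We apply Lemma~\ref{lem:compare} with $A_1=\dots=A_J=B(x',s)$, where $J$
is chosen below. The hypothesis gives $c'\le\|\tilde g\|\le L$. Say that
a point $z$ \emph{violates} $g$ if $\ip{\nabla f(z)}g<\|g\|^2$. Let
$\omega$ be the fraction of the volume of $B(x',s)$ that violates
$\tilde g$.

We first show that $\mathbb E\,\omega\le(n+1)/(J+1)$, by the
leave-one-out argument of~\cite{GW}. Draw one more point $z_{J+1}$. The
least-norm element for all $J+1$ points is a convex combination of
$\nabla f(x^k)$ and the gradients at no more than $n+1$ of them. Removing
any other point leaves that element unchanged, and the removed point does
not violate it. So at most $n+1$ of the points violate the element
computed without them, and the claim follows by symmetry. By Markov's
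inequality, $\omega\le2(n+1)/(J+1)$ with probability at least $1/2$.

Next, let $d:=-\tilde g/\|\tilde g\|$, $\theta\in(0,1/2)$, and
$t\in[\gamma s/2,s/2]$. For almost every $z\in B(x',\theta s)$,
\begin{align*}
f(z+td)-f(z)=\int_0^t\ip{\nabla f(z+\tau d)}d\,d\tau.
\end{align*}
The integrand is at most $-\|\tilde g\|$ at nonviolating points, and at
most $-\|\tilde g\|+2L$ at the others. For each $\tau$, the ball
$B(x'+\tau d,\theta s)$ lies in $B(x',s)$, so the violating fraction of
it is at most $\omega\theta^{-n}$. Averaging over $z$ and using the
Lipschitz bound at both endpoints, we get
\begin{align*}
f(x'+td)-f(x')&\le2L\theta s-t\|\tilde g\|+2Lt\omega\theta^{-n}\\
&\le-t\big(\|\tilde g\|-4L\theta/\gamma-2L\omega\theta^{-n}\big).
\end{align*}
Choose $\theta$, and then $J\ge m$, so that
\begin{align*}
\frac{4L\theta}\gamma+\frac{4L(n+1)}{(J+1)\theta^n}\le\frac{(1-\beta)c'}2.
\end{align*}
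Then $\tilde g$ satisfies~\eqref{eq:ballarmijo} with probability at least
$1/2$. Lemma~\ref{lem:compare} gives the result with $p_0=J^{-m}/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:geometry}]
(i) The map $x\mapsto x-\pi(x)$ is $2$-Lipschitz near $\bar x$. If
$\|x'-x\|\le\delta_0r(x)$, then $x'\notin\M$ and
$\|e(x')-e(x)\|\le4\delta_0=c/(4L)$. For $v\in\bar\partial f(x')$,
Assumption~\ref{ass}(iii) gives $\ip v{e(x')}\ge c$, and so
$\ip v{e(x)}\ge3c/4$.

(ii) If $\eps\le\delta_0r(x)$, part (i) would give $\|g\|\ge3c/4$. Hence
$r(x)<\eps/\delta_0$. By Assumption~\ref{ass}(ii) and~\eqref{eq:basic},
\begin{align*}
c\,\sigma(x)\le\|\nabla_\M f(\pi(x))\|\le\|g\|+L(\eps+r(x)).
\end{align*}

(iii) If $N_y=\{0\}$, any balls will do. Otherwise, let
$e_1,\dots,e_{J_0}$ be a $c/(4L)$-net of the unit sphere of $N_y$,
repeating points if necessary. Its size can be chosen to depend only on
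$n,m,c,L$. Take the balls $B(y+se_i/2,\delta_0s/2)$. Their centers
project to $y$, so part (i) gives $\ip{v_i}{e_i}\ge3c/4$. Consequently
$\max_i\ip{v_i}e\ge c/2$ for every unit vector $e\in N_y$. This bound on
the support function is the claimed inclusion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:progress}]
Condition on $\F_k$ and write $x=x^k$, $\eps=\eps_k$, $\Phi=\Phi_k$,
$y=\pi(x)$, $r=r(x)$, and $\sigma=\sigma(x)$. In each case below, the
auxiliary constants are fixed first and $\bar\eps$ is then taken small.
None of them depends on $x$ or $\eps$.

\smallskip\noindent\textit{Case 1: $\|x-\bar x\|\le\eps/2$.} We show that
$g^k=0$ with probability bounded away from zero. Let $\mathcal B$ consist
of an orthonormal basis of $T_{\bar x}$ and its negatives. Set
$\lambda:=1/(8\|H^{-1}\|)$, or $\lambda:=1$ if $T_{\bar x}=\{0\}$, and
$\delta:=\min\{1/4,\lambda/(8L\sqrt n)\}$. For $b\in\mathcal B$, let
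$y_b:=\pi(\bar x+\lambda\eps H^{-1}b)$. By Assumption~\ref{ass}(i), for
small $\eps$,
\begin{align*}
\|y_b-\bar x\|\le\eps/4,\qquad
\|\nabla_\M f(y_b)-\lambda\eps b\|\le L\delta\eps.
\end{align*}
Take clusters of size $\delta\eps$ at $\bar x$ and at each $y_b$. All
their balls lie in $B(x,\eps)$. Choose any gradient in each ball, and let
$G$ be the convex hull of the chosen gradients. We claim that $0\in G$.

If not, some unit vector $u$ satisfies $\ip vu>0$ for all $v\in G$. Write
$u=u_T+u_N$ according to $T_{\bar x}\oplus N_{\bar x}$. The cluster at
$\bar x$ provides $v\in G$ with
$\ip{P_{N_{\bar x}}v}{u_N}=-\frac c2\|u_N\|$. By
Assumption~\ref{ass}(ii), this $v$ has
$\|P_{T_{\bar x}}v\|\le L\delta\eps$. Hence
$\|u_N\|<2L\delta\eps/c\le1/2$, and so $\|u_T\|\ge1/2$. This is already
absurd if $T_{\bar x}=\{0\}$. Otherwise, some $b\in\mathcal B$ has
$\ip bu\le-1/(2\sqrt n)$. The cluster at $y_b$ provides $v'\in G$ with
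$P_{N_{y_b}}v'=0$. Assumption~\ref{ass}(ii) then gives
$\|v'-\lambda\eps b\|\le2L\delta\eps$, and therefore
\begin{align*}
\ip{v'}u\le-\frac{\lambda\eps}{2\sqrt n}+2L\delta\eps<0.
\end{align*}
This contradiction proves the claim.

There are at most $(2n+1)J_0$ balls, each occupying a fraction
$(\delta_0\delta/2)^n$ of $B(x,\eps)$. By Lemma~\ref{lem:compare},
$g^k=0$ with probability bounded away from zero, and then iteration $k$
is a reduction.

\smallskip\noindent\textit{Case 2: $\|x-\bar x\|>\eps/2$ and
$r\le\min\{\sigma^2,\eps/4\}$.} Here $\sigma\ge\eps/4$, and
$\Phi\le2L\sigma^2$ by~\eqref{eq:basic}. Fix $\delta>0$ so small that
$\theta:=4L\delta$ satisfies
\begin{align}\label{eq:theta}
(2+8L/c)\,\theta<(1-\beta)c/2.
\end{align}
In particular, $\delta\le\theta\le c/2$. Take $\bar\eps$ small enough
that $\sigma\le\delta$. We use the subscripts $T$ and $N$ for components
in $T_y$ and $N_y$. By Assumption~\ref{ass}(ii),
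\begin{align}\label{eq:thin}
\|v_T-\nabla_\M f(y)\|\le\theta\sigma
\quad\text{for all }v\in\conv\bar\partial f(B(y,4\delta\sigma)).
\end{align}

Take a cluster of size $\delta\eps$ at $y$. It lies in both $B(x,\eps)$
and $B(y,4\delta\sigma)$. The latter ball also contains
$B(x,\delta\sigma)$, since $r\le\sigma^2\le\delta\sigma$. Choose any
gradient in each ball of the cluster. Let $G$ be the convex hull of these
gradients and $\nabla f(x)$, and let $g$ be its least-norm element. By
\eqref{eq:basic} and~\eqref{eq:thin}, $\|g\|\ge c\sigma/2$.

By Lemma~\ref{lem:geometry}(iii), some $v\in G$ has
$\ip{v_N}{g_N}=-\frac c2\|g_N\|$. Optimality of $g$
and~\eqref{eq:thin} give
\begin{align*}
0\le\ip{v-g}g\le2\theta\sigma\|g\|-\tfrac c2\|g_N\|,
\quad\text{so}\quad\|g_N\|\le\frac{4\theta\sigma}c\|g\|.
\end{align*}
For every $v\in\bar\partial f(B(x,\delta\sigma))$, it follows from
\eqref{eq:thin} and~\eqref{eq:theta} that
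\begin{align*}
\ip{v-g}g\ge-2\theta\sigma\|g\|-2L\|g_N\|
\ge-(2+8L/c)\theta\sigma\|g\|>-(1-\beta)\|g\|^2.
\end{align*}
By Lebourg's mean value theorem~\cite{Clarke},
$f(x-t\hat g)<f(x)-\beta t\|g\|$ for all $t\in(0,\delta\sigma]$.

Lemma~\ref{lem:compare} now shows that, with probability bounded away
from zero, $\|g^k\|\ge c\sigma/2$ and~\eqref{eq:window} holds with
$s=\delta\sigma$. Unless the iteration is a reduction, \eqref{eq:gain}
gives a decrease of at least $\beta\gamma\delta c\sigma^2/2$. Since
$\Phi\le2L\sigma^2$ and $\eps^2\le16\sigma^2$, this
proves~\eqref{eq:contraction}.

\smallskip\noindent\textit{Case 3: $\|x-\bar x\|>\eps/2$ and
$r>\min\{\sigma^2,\eps/4\}$.} If $r>\eps/4$, then $\Phi\le\Lambda\eps$
and $\eps^2\le\eps$. If $r\le\eps/4$, then $r>\sigma^2\ge\eps^2/16$ and
$\Phi\le2Lr$. In either case,
\begin{align}\label{eq:case3}
\min\{r,\eps\}\ge\kappa_0\max\{\Phi,\eps^2\}
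\end{align}
for a constant $\kappa_0>0$. We claim that, with probability bounded away
from zero, $\|g^k\|\ge3c/4$ and~\eqref{eq:window} holds with
$s=\delta_0\min\{r,\eps\}/2$. In view of~\eqref{eq:gain}
and~\eqref{eq:case3}, this will complete the proof.

If $r\ge\eps$, the claim follows from Lemma~\ref{lem:geometry}(i) and
Lemma~\ref{lem:descent}, applied to the ball $B(x,\delta_0\eps)$.

If $r<\eps$, the ball of radius $\delta_0r$ around $x$ may be too small
to be sampled. We use a larger ball on the same normal ray. Let
$e:=e(x)$, $\rho:=r+\eps/2$, and $x':=y+\rho e$. Then $r(x')=\rho$ and
$e(x')=e$. Since $\|x'-x\|=\eps/2$ and $\eps/2\le\rho\le3\eps/2$, the
ball $B(x',\delta_0\rho)$ lies in $B(x,\eps)$ and has radius at least
$\delta_0\eps/2$. By Lemma~\ref{lem:geometry}(i), its gradients and
$\nabla f(x)$ all satisfy $\ip ve\ge3c/4$. By Lemma~\ref{lem:descent},
with probability bounded away from zero, $\|g^k\|\ge3c/4$ and
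\begin{align*}
\frac{f(y+\rho(e-\tau\hat g^k))-f(y+\rho e)}\rho
\le-\frac{1+\beta}2\tau\|g^k\|
\quad\text{for all }\tau\in[\gamma\delta_0/2,\delta_0/2].
\end{align*}

By Assumption~\ref{ass}(iv), the left-hand side differs from
$h(e-\tau\hat g^k)-h(e)$ by an amount that tends to zero uniformly as
$\bar\eps\to0$. The same is true when $\rho$ is replaced by $r$. The
margin $\frac{1-\beta}2\tau\|g^k\|$ is at least the constant
$3(1-\beta)\gamma\delta_0c/16$. Thus, for small $\bar\eps$,
\begin{align*}
f(x-\tau r\hat g^k)-f(x)<-\beta\tau r\|g^k\|
\quad\text{for all }\tau\in[\gamma\delta_0/2,\delta_0/2].
\end{align*}
This is~\eqref{eq:window} with $s=\delta_0r/2$, as claimed.
\end{proof}

\subsection{Proofs from Section~\ref{sec:generic}}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
\textit{Step 1: Stratification.} Apply Theorem~\ref{thm:Loi} to the graph
of $f$. Since $f$ is locally Lipschitz, no stratum has a vertical tangent
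vector. Each stratum therefore projects to a definable $\mathcal C^2$
manifold $\M\subset\R^n$ on which $f$ is $\mathcal C^2$. These manifolds
partition $\R^n$. The $n$-dimensional ones form an open set $\D_0$ of
full measure.

For $x\in\D_0$, the tangent space of the graph is
$\{(z,\ip{\nabla f(x)}z)\,|\,z\in\R^n\}$. Fix one of the manifolds $\M$
and a point $\bar x\in\M$. For $x\in\D_0$ and $y\in\M$ near $\bar x$, and
$v=\nabla f(x)$, the two properties in Theorem~\ref{thm:Loi} become
\begin{align}
\|P_{T_y}v-\nabla_\M f(y)\|&\le C\|x-y\|,\label{eq:verdier}\\
\ip v{x-y}&=f(x)-f(y)+o(\|x-y\|)\quad\text{as }x,y\to\bar x.\label{eq:whitney}
\end{align}
When $\M$ is open, they follow directly from smoothness. Taking limits
and convex combinations, both estimates extend to all $x$ near $\bar x$
and all $v\in\bar\partial f(x)$. Both are unchanged when $f$ is replaced
by $f_w$. Taking $x=y$ in~\eqref{eq:verdier} shows that
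\begin{align}\label{eq:affine}
\bar\partial f(y)\subset A_y:=\nabla_\M f(y)+N_y\quad\text{for all }y\in\M.
\end{align}

\noindent\textit{Step 2: Condition (iv) holds at most points of $\M$.}
Let $\ell:=\dim\M$ and fix $z\in\mathbb Q^n$. The function
$Q(y,s):=(f(y+sz)-f(y))/s$ is definable and continuous on
$\M\times(0,1)$, and it is bounded near each point $(y,0)$. Its graph has
dimension $\ell+1$, so the frontier of the graph has dimension at most
$\ell$.

The fiber of this frontier over $(y,0)$ is the set of limit values of $Q$
at $(y,0)$. This set is an interval, because $(y,0)$ has arbitrarily
small neighborhoods whose intersection with $\M\times(0,1)$ is connected.
By the dimension bound, the interval is a single point for all $y$
outside a definable set of dimension less than $\ell$. Let $\M_0$ be the
union of these exceptional sets over $z\in\mathbb Q^n$. At each
$\bar x\in\M\setminus\M_0$, Assumption~\ref{ass}(iv) holds for rational
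$z$, and hence for all $z$ by the Lipschitz property. The limit is
$f'(\bar x;z)$.

\noindent\textit{Step 3: Exceptional perturbations.} The set
$\Sigma:=\{(y,w)\,|\,y\in\M,\ w\in A_y\}$ is a definable $\mathcal C^1$
manifold of dimension $n$. It consists of the pairs $(y,w)$ for which $y$
is a critical point of $f_w|_\M$. By~\eqref{eq:affine}, it contains
$(y,w)$ whenever $y\in\M$ is stationary for $f_w$. For each $\M$, we
discard four null sets of vectors $w$.

(a) We discard the critical values of the projection $\Sigma\to\R^n$,
$(y,w)\mapsto w$. They form a null set by Sard's theorem. The kernel of
the derivative of this projection at $(y,w)$ corresponds to the kernel of
the Hessian of $f_w|_\M$ at $y$. So, for the remaining $w$, all critical
points of $f_w|_\M$ have invertible Hessian. They form a discrete
definable set, which is finite.

(b) We discard all $w\in A_y$ with $y\in\M_0$. These form a countable
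union of definable sets of dimension less than $n$.

(c) Consider the closed convex set
\begin{align*}
\hat\partial f(y):=\{v\,|\,\ip vz\le f'(y;z)\text{ for all }z\}
\subset\bar\partial f(y)\subset A_y.
\end{align*}
We discard all $w$ that lie, for some $y\in\M$, in the boundary of
$\hat\partial f(y)$ relative to $A_y$. Each such boundary is empty or has
dimension at most $n-\ell-1$. So these $w$ form a definable set of
dimension at most $n-1$.

(d) For each manifold $\M'$ of the partition, including $\M$ itself, we
discard all $w$ for which $f_w|_\M$ and $f_w|_{\M'}$ have critical points
$y\ne y'$ with the same value. If this definable set had interior points,
we could select such points $y(w)$ and $y'(w)$ as $\mathcal C^1$
functions on an open set. By criticality, the gradients of
$w\mapsto f_w(y(w))$ and $w\mapsto f_w(y'(w))$ are $-y(w)$ and $-y'(w)$.
The two functions agree, so $y=y'$, a contradiction. Thus this set is
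null as well.

\noindent\textit{Step 4: Conclusion.} Fix $w$ outside all the discarded
sets. By (a) and (d), $f_w$ has finitely many stationary points, and
their values are distinct. Let $\bar x\in\M$ be directionally stationary
for $f_w$, which means that $w\in\hat\partial f(\bar x)$. Parts (i),
(ii), and (iv) of Assumption~\ref{ass} follow from (a),
\eqref{eq:verdier}, and (b), respectively, with $h=f_w'(\bar x;\cdot)$.

By (c), $w$ is interior to $\hat\partial f(\bar x)$ relative to
$A_{\bar x}$. Hence $h(z)\ge2c\|z\|$ on $N_{\bar x}$ for some $c>0$. For
$x\notin\M$ near $\bar x$ and $v\in\bar\partial f_w(x)$,
estimate~\eqref{eq:whitney} and part (iv) give
\begin{align*}
\ip v{x-\pi(x)}=f_w(x)-f_w(\pi(x))+o(r(x))=r(x)\big(h(e(x))+o(1)\big).
\end{align*}
Since $\dist(e(x),N_{\bar x})\to0$ as $x\to\bar x$, the right-hand side
is at least $c\,r(x)$ near $\bar x$. This is part (iii).
\end{proof}

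\end{document}
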